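# Hardness of Discrete Gaussian Sampling below the Smoothing Parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete Gaussian on a lattice coset is the basic distribution of lattice cryptography. Given a basis of an $n$-dimensional lattice with Gram–Schmidt norms at most 1, it can be sampled in polynomial time at every width $s\ge\sqrt{\ln(2n+4)/\pi}$. We prove that this bound is optimal, including its leading constant. For every $\delta>0$, sampling and approximating the normalizing constant are NP-hard at width $(1-\delta)\sqrt{\ln n/\pi}$, even for bases of operator norm at most 1.

We also determine the complexity at smaller widths. For each width we find the critical condition number of the basis at which the problem becomes NP-hard, which shows that Barvinok's log-concavity criterion for the theta function is sharp. Under the randomized Exponential Time Hypothesis, the optimal running time at width $s\geq1$ is $\exp(\Theta(ne^{-\pi s^2}))$ whenever this is superpolynomial. Finally, centered sampling with a short basis below the threshold is as hard as centered sampling on arbitrary lattices.

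## 1. Introduction

Let $L=B\mathbb Z^n$ be a lattice with rational basis $B$, let $t\in\mathbb Q^n$, and put $\rho_s(x)=e^{-\pi|x|^2/s^2}$. The *discrete Gaussian* $D_{L+t,s}$ of width $s$ gives each $x\in L+t$ probability proportional to $\rho_s(x)$. Its normalizing constant $\rho_s(L+t)$ is the *Gaussian mass*. Write $\|B\|$ for the operator norm of $B$, and $\|\tilde B\|\le\|B\|$ for the largest length of its Gram–Schmidt vectors.

Gentry, Peikert and Vaikuntanathan [10] showed that Klein's algorithm [13] samples $D_{L+t,s}$ when $s\ge\|\tilde B\|\,\omega(\sqrt{\log n})$. This is how a short basis serves as a trapdoor in their signature scheme. Brakerski et al. [7] improved the condition to
$$s\ge \|\tilde B\|\sqrt{\ln(2n+4)/\pi}.$$
Our main result is that neither the logarithm nor the constant can be improved.

**Theorem 1.** *Fix $0<\delta<1$ and let $s=(1-\delta)\sqrt{\ln n/\pi}$. Unless NP $=$ RP, no randomized polynomial time algorithm, given $t$ and $B$ with $\|B\|\le1$, can sample $D_{L+t,s}$ within total variation distance $1/2$, or approximate $\rho_s(L+t)$ within a factor $\exp(n^\delta)$.*

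Let $\eta(L)$ be the *smoothing parameter* [16] with error $1/100$. For $s\ge\eta(L)$ every coset has mass $(1\pm0.01)s^n/\det L$, so the mass is trivial to approximate. Also $\eta(L)\le(1+o(1))\|\tilde B\|\sqrt{\ln n/\pi}$ by [10]. Theorem 1 therefore gives hardness under the promise $s\ge(1-\delta)\eta(L)$, for every $\delta>0$.

To describe smaller widths, call $s=s(n)>0$ a *width function* if it is nondecreasing and computable to $b$ bits in time $\mathrm{poly}(n,b)$. Constant widths are allowed. Throughout,
$$q=e^{-\pi s^2},\qquad p_k=q^{2k-1},\qquad K=K(n)=nq .$$
Define the critical condition number $\kappa_c(s)$ by
$$\kappa_c(s)^2=1+\Big(4\pi s^2\sum_{k\ge1}\frac{p_k}{(1-p_k)^2}\Big)^{-1}.$$
For example, $\kappa_c(1)\approx1.64$.

**Theorem 2.** *Let $s$ be a width function with $K(n)\ge n^\delta$ for some $\delta>0$ and all large $n$. Fix $\tau>0$, define $\kappa$ by $\kappa^2-1=\tau(\kappa_c(s)^2-1)$, and consider bases with all singular values in $[1/\kappa,1]$.*

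*(a) If $\tau<1$, the mass has a fully polynomial randomized approximation scheme, and $D_{L+t,s}$ can be sampled to inverse polynomial accuracy in polynomial time.*

*(b) If $\tau>1$, there is $c>0$ such that, unless NP $=$ RP, no randomized polynomial time algorithm samples within total variation distance $1/2$ or approximates the mass within a factor $e^{cK}$.*

Part (a) is essentially due to Barvinok [3], and part (b) is new. At a fixed width, the problem is thus tractable for $\kappa<\kappa_c(s)$ and inapproximable within an exponential factor for $\kappa>\kappa_c(s)$.

Without a bound on the condition number, the quantity $K$ determines the running time.

**Theorem 3.** *Let $s\ge1$ be a width function, and consider bases with $\|\tilde B\|\le1$.*

*(a) Sampling, and approximating the mass, to error $\xi$ are possible in time $e^{O(K)}$ times a polynomial in the input size and $1/\xi$.*

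*(b) Suppose $K(n)/\ln n\to\infty$. There is $c>0$ such that, under the randomized Exponential Time Hypothesis (ETH), no algorithm running in time $e^{o(K)}$ times a polynomial in the input size samples within total variation distance $1/2$ or approximates the mass within a factor $e^{cK}$.*

Again part (a) is known [7, 21] and part (b) is new. Polynomial time is therefore possible when $\pi s^2\ge\ln n-\ln\ln n-O(1)$, and impossible under randomized ETH when $\pi s^2\le\ln n-\ln\ln n-\omega(1)$.

In the centered case $t=0$, NP-hardness is open even for arbitrary bases [20]. We show that below the threshold a short basis gives no help with this problem.

**Theorem 4.** *Let $s$ be a width function with $s(n)\ge1$ and $K(n)\ge n^\delta$ for some $\delta>0$ and all large $n$. Sampling $D_{\Lambda,r}$ to error $\xi$, for an arbitrary rational lattice $\Lambda$ and arbitrary rational width $r$, reduces to drawing one sample, to error $\xi/2$, from $D_{L,s(n)}$ for a lattice $L$ given by a basis with $\|\tilde B\|\le1$. The reduction is polynomial in the input size and $1/\xi$. The analogous statement holds for the mass.*

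By [20], centered sampling at width $(1-\delta)\sqrt{\ln n/\pi}$ with a short basis is then at least as hard as approximating the shortest vector problem within $O(\sqrt{m/\log m})$ on arbitrary $m$-dimensional lattices.

### 1.1 Background and Previous Results

Peikert's sampler [17] needs a logarithmic factor similar to Klein's, with $\|B\|$ in place of $\|\tilde B\|$. Theorem 1 applies to it as well. Several works seek to sample below Klein's bound. Wang, Ling and Hanrot [22] proposed Markov chain methods for this purpose. The rejection sampler of [7] and the Metropolis sampler of Wang and Ling [21] work at every width, at a cost that grows as the width decreases. Chevignard, Shen and Schrottenloher [8] recently obtained a quadratic quantum speedup of this cost. Theorem 3 shows that the classical exponent is optimal up to a constant factor in the worst case. Arbitrary lattices can be handled in exponential time; see for example [1].

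Barvinok [3] found a polynomial time regime below the smoothing parameter by writing the mass as a log-concave integral. In our notation his explicit range is $\pi s^2\ge1$ and $\kappa^2-1\le(1-q)^2(1-q^2)/(4\pi s^2q)$. His log-concavity theorem holds up to $\kappa_c(s)$.

For lower bounds, Stephens-Davidowitz [20] proved that discrete Gaussian sampling is equivalent to the closest vector problem. That hardness comes from widths so small that a sample is a nearly closest vector. To our knowledge, no hardness was known near the smoothing parameter or near Barvinok's range. The mechanism there must be different, because for $\|\tilde B\|\le1$ nearest plane rounding already finds a point of $L+t$ of norm at most $\sqrt n/2$.

### 1.2 Proof Techniques

The mass is a Gaussian average of a product of one-dimensional theta functions, an identity used in [17, 3]. Each factor is $1+2q\cos 2\pi u+O(q^4)$, so it is nearly constant when $s$ is large. However, about $1/q$ factors with a common argument produce a periodic potential of constant strength. A lattice of dimension $n$ has room for about $K=nq$ such blocks.

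For Theorem 2 we add a Gaussian weight to each block. When $\tau>1$ the result is a symmetric double well, so each block has two phases. We couple the blocks weakly, so that the dominant phases form large cuts of a given graph. Reducing from Max-Cut through two-phase gadgets is the technique of Sly [18], and we use the gap form due to Sly and Sun [19]. The closest earlier argument is that of Galanis, Kalavasis and Kandiros [9], who weakly couple mean-field gadgets to prove hardness for Ising models under a spectral condition. Our variables are unbounded, and our estimates must be uniform as the width tends to infinity.

For Theorems 3 and 4 we use lattices containing $\mathbb Z^n$, where the arguments of the theta functions range over a finite group. Theorem 3 embeds linear equations modulo 2, as is done for the closest vector problem in [2]. Theorem 4 builds a very narrow Gaussian from weak potentials whose frequencies are the powers of two, as in the gadget vector of [15].

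### 1.3 Preliminaries

Real constants are computed to polynomially many bits. Poisson summation and Jacobi's triple product give
$$\vartheta_s(u):=\frac{\rho_s(\mathbb Z+u)}{s}=\sum_{k\in\mathbb Z}q^{k^2}e^{2\pi iku}=\prod_{k\ge1}(1-q^{2k})\big(1+2p_k\cos2\pi u+p_k^2\big).\tag{1.1}$$
So $\vartheta_s$ is even and 1-periodic, with its maximum at $0$ and its minimum at $1/2$. Set
$$\chi=8\pi^2\sum_{k\ge1}\frac{p_k}{(1-p_k)^2},\qquad 
\psi(u)=\frac1\chi\ln\frac{\vartheta_s(\frac12+u)}{\vartheta_s(\frac12)}=\frac1\chi\sum_{k\ge1}\ln\Big(1+\frac{4p_k\sin^2\pi u}{(1-p_k)^2}\Big).\tag{1.2}$$
Then $\chi\ge q$ and $\kappa_c^2-1=2\pi/(s^2\chi)$.

**Lemma 1.1.** *Let $\|B\|\le1$ and $t=By$. Let $U$ be a centered Gaussian vector with covariance $\Sigma=\frac{s^2}{2\pi}\big((B^TB)^{-1}-I\big)$. Then*
$$\rho_s(L+t)=\frac{s^n}{|\det B|}\,\mathbb E\prod_{i=1}^n\vartheta_s(y_i-U_i).\tag{1.3}$$
*If a pair $(z,U)$ with $z\in\mathbb Z^n+y$ is drawn by reweighting the law of $U$ by $\rho_s(z-U)$, then $Bz$ has law $D_{L+t,s}$.*

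*Proof.* The centered Gaussian with covariance $\frac{s^2}{2\pi}(B^TB)^{-1}$ has density $s^{-n}|\det B|\rho_s(Bz)$. It is the convolution of the law of $U$ with the density $s^{-n}\rho_s$. Hence $|\det B|\,\rho_s(Bz)=\mathbb E\rho_s(z-U)$. This gives the second claim, and summing over $z$ gives the first. ∎

**Lemma 1.2.** *(i) Given generators of a rational lattice $L\supseteq\mathbb Z^n$, a basis with $\|\tilde B\|\le1$ can be found in polynomial time.*

*(ii) Let $s$ be a width function with $K(n)\to\infty$. Given $x\ge1$, one can find $n$ with $x\le K(n)\le3x$ in time $\mathrm{poly}(n)$.*

*Proof.* (i) Take the upper triangular Hermite normal form. Its Gram–Schmidt lengths are its diagonal entries. Since $e_i\in L$, the $i$th entry is the reciprocal of a positive integer.

(ii) We have $K(1)<1$ and $K(n+1)\le2K(n)$. Compute $K(1),K(2),\dots$ with relative error $0.1$, and stop at the first estimate that is at least $1.1x$. ∎

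We use two known hardness results.

* **Max-Cut** [4]. There is $\gamma\in(0,1)$ such that, given a cubic graph on $m$ vertices and an integer $k$, it is NP-hard to distinguish a maximum cut of size at least $k$ from one of size at most $k-\gamma m$.
* **Linear equations** ([5] together with [12]; see also [2]). There is $\gamma'>0$ such that, under randomized ETH, no $2^{o(m)}$ time algorithm solves the following problem. Given $m$ linear equations over $\mathbb F_2$ in $O(m)$ variables, decide whether some assignment violates at most $3m/8$ of them, or every assignment violates at least $(3/8+\gamma')m$.

### 1.4 Comments and Open Problems

Our results concern worst-case lattices, and make no claim about the random lattices used in particular signature schemes. Theorem 4 does not decide whether centered sampling is NP-hard. We also do not know the critical condition number for $t=0$.

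Section 2 gives the main reduction, and Section 3 analyzes its gadgets. Section 4 proves Theorems 3(b) and 4. Section 5 treats the tractable side of the thresholds.

## 2. Proof of Theorems 1 and 2(b)

### 2.1 Construction of the lattice

Let $n\ge m$ and $N=\lfloor n/m\rfloor$. Let $R$ be the $n\times m$ matrix that repeats each coordinate $N$ times and appends $n-mN$ zeros, so that $R^TR=NI$. Given a rational symmetric $m\times m$ matrix $C$ with $C-I$ positive definite, define
$$B=I+\tfrac1N R(C^{-1}-I)R^T,\qquad y=R(\tfrac12,\dots,\tfrac12)^T,\qquad t=By.$$
The matrix $B$ acts as $C^{-1}$ on the range of $R$, and as the identity on its orthogonal complement. Put
$$\beta=N\chi,\qquad M=(\kappa_c^2-1)(C^2-I)^{-1}.$$
The covariance in Lemma 1.1 is
$$\Sigma=\frac{s^2}{2\pi N}R(C^2-I)R^T=R(\beta M)^{-1}R^T .$$
Thus $U=Rv$, where $v\in\mathbb R^m$ is a centered Gaussian with covariance $(\beta M)^{-1}$. The $N$ coordinates that share $v_i$ form the $i$th *gadget*, and the sign of $v_i$ is its *phase*.

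For $S\subseteq\{\pm1\}^m$ define
$$\Phi(v)=\sum_{i=1}^m\psi(v_i)-\tfrac12v^TMv,\qquad Z(S)=\int_{\operatorname{sgn}v\in S}e^{\beta\Phi(v)}\,dv,$$
and let $Z=Z(\{\pm1\}^m)$. By (1.2) and (1.3),
$$\rho_s(L+t)=\frac{s^n}{|\det B|}\,\vartheta_s(0)^{n-mN}\,\vartheta_s(\tfrac12)^{mN}\,\det\Big(\frac{\beta M}{2\pi}\Big)^{1/2}\,Z.\tag{2.1}$$
Under the joint law in Lemma 1.1, the vector $v$ has density $e^{\beta\Phi}/Z$.

The next theorem describes the phases. It is proved in Section 3.

**Theorem 2.1.** *Fix $s_0,\varepsilon_0>0$, $\tau'>1$ and $\gamma\in(0,1)$. There are constants $\varepsilon\in(0,\varepsilon_0]$, $\zeta\in(0,1/2)$ and $\beta_0$ with the following property. Let $s\ge s_0$ and $\beta\ge\beta_0$. Let $A$ be the adjacency matrix of a cubic graph on $m$ vertices, and let $M$ be symmetric with*
$$\|M-I/\tau'-\varepsilon A\|\le\varepsilon\zeta.\tag{2.2}$$
*Then there are efficiently computable numbers $\Phi_0(s)$ and $\alpha(s)$, with $\beta\alpha\gamma\ge10$, such that every nonempty $S$ satisfies*
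$$\Big|\ln Z(S)-\beta\Big(m\Phi_0+\alpha\max_{\sigma\in S}\operatorname{Cut}(\sigma)\Big)\Big|\le\frac{\beta\alpha\gamma m}{10}.\tag{2.3}$$

### 2.2 Reduction from Max-Cut

*Proof of Theorem 2(b).* Apply Theorem 2.1 with
$$s_0=s(1),\qquad \tau'=\frac{1+\tau}2,\qquad\varepsilon_0=\frac14\Big(\frac1{\tau'}-\frac1\tau\Big),$$
and with $\gamma$ the Max-Cut constant. Put $\mu=\beta_0+1$ and $c=1/(3\mu)$.

Given a cubic graph on $m$ vertices, choose $n$ with $\mu m\le K(n)\le3\mu m$. This $n$ is polynomial in $m$ because $K(n)\ge n^\delta$. Moreover $\beta\ge Nq\ge\mu-1=\beta_0$ and $cK\le m$.

Let $C$ be a rational symmetric approximation of the positive square root of
$$I+(\kappa_c^2-1)\big(I/\tau'+\varepsilon A\big)^{-1}.$$
The number $\kappa_c^2-1$ lies between a positive constant and $O(n)$, so polynomially many bits suffice to ensure (2.2). Then $M\succeq(1/\tau'-4\varepsilon)I\succeq I/\tau$, and so
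$$I\prec C^2=I+(\kappa_c^2-1)M^{-1}\preceq\kappa^2I.$$
Hence the singular values of $B$ lie in $[1/\kappa,1]$.

Suppose the mass can be approximated within $e^{cK}$. Every factor of (2.1) other than $Z$ is efficiently computable, so we obtain $\ln Z$ within $m$. By (2.3) this determines the maximum cut within
$$\frac{\gamma m}{10}+\frac m{\beta\alpha}\le\frac{\gamma m}5 .$$
This solves the Max-Cut problem. So NP $\subseteq$ BPP, and therefore NP $=$ RP.

Suppose instead that we have a sample $Bz$ from $D_{L+t,s}$. Conditional on $z$, the vector $v$ has density proportional to
$$\exp\big(-\tfrac\beta2v^TMv-\pi|z-Rv|^2/s^2\big).$$
This is an explicit Gaussian, so we can sample $\operatorname{sgn}v$ with negligible error. Let $S$ consist of the phase vectors whose cut is at least $\gamma m/2$ below the maximum. By (2.3),
$$\frac{Z(S)}Z\le\exp\Big(-\beta\alpha\gamma m\big(\tfrac12-\tfrac15\big)\Big)\le e^{-3m}.$$
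A sampler with error $1/2$ therefore yields a cut within $\gamma m/2$ of the maximum with probability at least $1/2-o(1)$. Again NP $=$ RP. ∎

*Proof of Theorem 1.* Here $K(n)=n^{2\delta-\delta^2}$ for $n\geq2$, so $cK(n)\ge n^\delta$ for large $n$. Set $s(1)=s(2)$ and apply Theorem 2(b) with $\tau=2$. ∎

## 3. The partition function of the gadgets

We first study a single gadget. Let $W(u)=\psi(u)-u^2/(2\tau')$.

**Lemma 3.1.** *For every $s>0$ we have $0\le\psi\le1/(2\pi^2)$ and $-3\le\psi''\le1$. For $\tau'>1$, the function $W$ has exactly two global maximizers $\pm w$, and $0<w<1/2$.*

*Proof.* The bounds on $\psi$ follow from (1.2) and $\ln(1+x)\le x$. Write $d_k(u)=(1-p_k)^2+4p_k\sin^2\pi u$. Then
$$\psi'(u)=\frac1\chi\sum_k\frac{4\pi p_k\sin2\pi u}{d_k(u)},\qquad 
\psi''(u)=\frac1\chi\sum_k\Big(\frac{8\pi^2p_k\cos2\pi u}{d_k(u)}-\frac{16\pi^2p_k^2\sin^22\pi u}{d_k(u)^2}\Big).$$
The bounds on $\psi''$ follow from $d_k\ge(1-p_k)^2$ and $d_k\ge p_k\sin^22\pi u$.

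On $(0,1/2]$ the function $\sin(2\pi u)/u$ is nonnegative and strictly decreasing, while each $d_k$ increases. Hence $\psi'(u)/u$ decreases strictly from $1$ to $0$. It follows that $W'(u)=u\,(\psi'(u)/u-1/\tau')$ changes sign exactly once on this interval, from positive to negative.

Finally, $W$ is even. If $|u|>1/2$, reducing $u$ modulo 1 to $[-1/2,1/2]$ preserves $\psi$ and strictly increases $W$. ∎

The next lemma provides uniformity in the width.

**Lemma 3.2.** *Fix $s_0>0$ and $\tau'>1$. Then $w_0:=\inf_{s\ge s_0}w(s)$ is positive. For each $\zeta>0$ there is $c_\zeta>0$ such that, for all $s\ge s_0$,*
$$W(w)-W(u)\ge c_\zeta(1+u^2)\qquad\text{whenever }\big||u|-w\big|\ge\zeta .$$

*Proof.* Regard $\psi$ as a function of $(q,u)$. By (1.2) it extends continuously to $q=0$, where it equals $\sin^2(\pi u)/(2\pi^2)$. In that case $\psi'(u)/u=\sin(2\pi u)/(2\pi u)$, so the description of the maximizers still holds. The unique maximizer on $[0,1/2]$ is therefore continuous and positive for $q$ in the compact interval $[0,e^{-\pi s_0^2}]$. This gives $w_0>0$.

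If $u^2\ge1+\tau'$, then $W(w)\ge W(0)=0$ gives
$$W(w)-W(u)\ge\frac{u^2}{2\tau'}-\frac1{2\pi^2}\ge\frac{1+u^2}{8\tau'}.$$
The remaining pairs $(q,u)$ with $||u|-w|\ge\zeta$ lie in a compact set on which $W(w)-W(u)$ is continuous and positive. ∎

*Proof of Theorem 2.1.* Choose, in order,
$$\zeta=\frac{\gamma w_0^2}{30},\qquad\varepsilon=\min\Big\{\varepsilon_0,\frac{c_\zeta}5\Big\},\qquad r_0=\min\big\{\zeta,\sqrt{\varepsilon\zeta/2}\big\},$$
and then $\beta_0$ with $\beta_0\varepsilon\zeta\ge\max\{\ln4,\ln(1/(2r_0))\}$. Set
$$\alpha=2\varepsilon w^2,\qquad\Phi_0=W(w)-\tfrac32\varepsilon w^2.$$
These numbers are computable, since $w$ can be found by bisection. We have $\beta\alpha\gamma\ge60\beta\varepsilon\zeta\ge10$. It thus suffices to bound the left side of (2.3) by $6\beta\varepsilon\zeta m$.

Let $\sigma=\operatorname{sgn}v$ and $x=v-w\sigma$. As the graph is cubic and $w<1/2$,
$$\tfrac12\big|v^TAv-w^2\sigma^TA\sigma\big|\le w|\sigma^TAx|+\tfrac12|x^TAx|\le\tfrac32\sum_i(|x_i|+x_i^2).$$
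Also $\frac12\sigma^TA\sigma=\frac32m-2\operatorname{Cut}(\sigma)$. Together with (2.2), these give
$$\Big|\Phi(v)-m\Phi_0-\alpha\operatorname{Cut}(\sigma)+\sum_i\big(W(w)-W(v_i)\big)\Big|\le\varepsilon\sum_ie_i,\tag{3.1}$$
where $e_i=\frac32(|x_i|+x_i^2)+\frac12\zeta v_i^2$.

If $|x_i|\le\zeta$, then $|v_i|\le1$ and $e_i\le4\zeta$. In every case $|x_i|\le\max\{|v_i|,1/2\}$, so $e_i\le4(1+v_i^2)$.

*Upper bound.* Define $F(u)=4\zeta$ if $||u|-w|<\zeta$, and $F(u)=-(1+u^2)$ otherwise. By (3.1), Lemma 3.2 and $c_\zeta\ge5\varepsilon$,
$$\Phi(v)\le m\Phi_0+\alpha\operatorname{Cut}(\sigma)+\varepsilon\sum_iF(v_i).$$
Since $\beta\varepsilon\ge1$,
$$\int_{\mathbb R}e^{\beta\varepsilon F(u)}du\le4\zeta e^{4\beta\varepsilon\zeta}+\sqrt\pi\le4e^{4\beta\varepsilon\zeta}\le e^{5\beta\varepsilon\zeta}.$$
Bound $\operatorname{Cut}(\sigma)$ by its maximum over $S$, and integrate over all of $\mathbb R^m$. This gives the upper bound with error $5\beta\varepsilon\zeta m$.

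*Lower bound.* Let $\sigma$ maximize the cut in $S$, and consider the cube $\|v-w\sigma\|_\infty\le r_0$. It lies in the orthant of $\sigma$ because $r_0<w_0$. Since $W'(\pm w)=0$ and $W''\ge-4$, on this cube we have $W(w)-W(v_i)\le2r_0^2\le\varepsilon\zeta$. By (3.1),
$$\Phi(v)\ge m\Phi_0+\alpha\operatorname{Cut}(\sigma)-5\varepsilon\zeta m .$$
The cube has volume $(2r_0)^m\ge e^{-\beta\varepsilon\zeta m}$, which completes the proof. ∎

## 4. Lattices containing $\mathbb Z^n$

In this section $s\ge1$, and $h(u)=\ln(\vartheta_s(0)/\vartheta_s(u))$. For every $u\in\mathbb R^n$,
$$\rho_s(\mathbb Z^n+u)=\rho_s(\mathbb Z)^n\exp\Big(-\sum_ih(u_i)\Big).\tag{4.1}$$
By (1.1),
$$h(u)=-\sum_{k\ge1}\ln\Big(1-\frac{4p_k}{(1+p_k)^2}\sin^2\pi u\Big).$$
Let $a=4\pi^2\sum_kp_k/(1+p_k)^2$. Since $q\le e^{-\pi}$, we have
$$4q\le h(\tfrac12)\le5q,\qquad36q\le a\le40q.\tag{4.2}$$
For $|u|\le1/2$, the inequalities $-\ln(1-x)\ge x$ and $|\sin\pi u|\ge2|u|$, together with Taylor expansion, give
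$$h(u)\ge0.4\,au^2,\qquad h(u)=au^2(1+O(u^2)),\tag{4.3}$$
with an absolute implied constant.

### 4.1 Proof of Theorem 3(b)

Write a system of $m$ equations over $\mathbb F_2$ as a linear code $\mathcal C\subseteq\mathbb F_2^m$ and a target $b$. The least number of violated equations is the Hamming distance $d^*$ from $b$ to $\mathcal C$.

Put $\mu=1+2/\gamma'$ and $c=1/(3\mu)$. Choose $n$ with $\mu m\le K(n)\le3\mu m$, and let $N$ and $R$ be as in Section 2.1. Viewing binary vectors as vectors with entries $0$ and $1$, define
$$L=\mathbb Z^n+\tfrac12R\,\mathcal C,\qquad t=\tfrac12Rb.$$
Lemma 1.2 gives a basis of $L$ with $\|\tilde B\|\le1$.

The set $L+t$ is the disjoint union of the cosets $\mathbb Z^n+\frac12R(x\oplus b)$ over $x\in\mathcal C$. By (4.1), the coset indexed by $x$ has mass
$$\rho_s(\mathbb Z)^n\,e^{-\beta\,d(x,b)},\qquad\text{where }\beta=Nh(\tfrac12)\ge4(\mu-1)=8/\gamma'.$$
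Consequently
$$-\beta d^*\le\ln\frac{\rho_s(L+t)}{\rho_s(\mathbb Z)^n}\le-\beta d^*+m\ln2.$$
The two cases of the decision problem differ in $\beta d^*$ by at least $8m$. They are therefore distinguished by an approximation within $e^{cK}\le e^m$.

A sample from $D_{L+t,s}$ reveals $x$ through its fractional parts. The probability that $d(x,b)\ge d^*+\gamma'm/2$ is at most $2^me^{-4m}$. In the first case, a sampler with error $1/2$ thus returns, with probability at least $1/2-o(1)$, a codeword at distance less than $(3/8+\gamma')m$ from $b$. No such codeword exists in the second case.

Finally, $K(n)=\Theta(m)$ and $\ln n=o(m)$. An algorithm as in the theorem would solve the decision problem in time $2^{o(m)}$. ∎

### 4.2 Proof of Theorem 4

By scaling, assume that $\Lambda\subseteq\mathbb Z^m$, with $\Lambda$ of full rank. Choose a sufficiently large integer $\ell$, polynomial in the input size and $1/\xi$, such that
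$$m\le\ell,\qquad 1/\xi\le\ell,\qquad\det\Lambda\le2^\ell,\qquad2^{-\ell}\le r\le2^\ell.$$
Set $J=3\ell$, $T=\sum_{j=0}^J4^j$ and $m'=m(J+1)$. Choose $n$ with $\ell^6m'\le K(n)\le3\ell^6m'$, so that $n$ is polynomial in $\ell$. Put $N=\lfloor n/m'\rfloor$ and $H=Na$. By (4.2), $30\ell^6\le H\le120\ell^6$.

Let $Q$ be a multiple of $\det\Lambda$ within $2\det\Lambda$ of $r\sqrt{HT/\pi}$. The latter number is at least $2^{2\ell}$, so
$$\lambda:=\frac{HT}{Q^2}=\frac\pi{r^2}\big(1+O(2^{-\ell})\big),\qquad\ln Q=O(\ell),\qquad Q\mathbb Z^m\subseteq\Lambda.$$

Define $\iota:\mathbb R^m\to\mathbb R^n$ by listing each number $2^j\theta_i$, for $0\le j\le J$ and $1\le i\le m$, exactly $N$ times and appending zeros. Let
$$L=\mathbb Z^n+\iota(\Lambda/Q).$$
Lemma 1.2 gives a basis with $\|\tilde B\|\le1$.

The cosets of $\mathbb Z^n$ in $L$ are indexed by the points $x$ of $\Gamma=\Lambda\cap[-Q/2,Q/2)^m$. The index is read off from the coordinates with $j=0$. By (4.1), coset $x$ has mass $\rho_s(\mathbb Z)^nf(x)$, where
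$$f(x)=\exp\Big(-\sum_{i=1}^mg(x_i)\Big),\qquad g(u)=N\sum_{j=0}^Jh(2^ju/Q).$$
Extend $f$ by zero outside $\Gamma$. Both claims of the theorem follow from the estimate
$$\sum_{x\in\Lambda}|f(x)-\rho_r(x)|=O(\ell^{-2})\,\rho_r(\Lambda),\tag{4.4}$$
which we now prove.

Put $Q_0=2^{-J-1}Q$. For $|u|\le Q_0$, equation (4.3) and $4^Ju^2/Q^2\le\lambda u^2/H$ give
$$g(u)\ge0.4\lambda u^2,\qquad g(u)=\lambda u^2\big(1+O(\lambda u^2/H)\big).\tag{4.5}$$
For $Q_0<|u|\le Q/2$, some $j\le J$ satisfies $1/4\le2^j|u|/Q\le1/2$, and hence $g(u)\ge H/40$. We divide $\Lambda$ into three parts.

*Points with $|x|\le\ell r$.* Since $\ell r\le Q_0$, equation (4.5) applies to every coordinate and gives
$$\sum_ig(x_i)=\pi|x|^2/r^2+O(\ell^{-2}).$$
Thus $f(x)=(1+O(\ell^{-2}))\rho_r(x)$.

*Points with $|x|>\ell r$ and $\|x\|_\infty\le Q_0$.* Here both $f(x)$ and $\rho_r(x)$ are at most $\rho_{2r}(x)$. Poisson summation gives $\rho_{3r}(\Lambda)\le3^m\rho_r(\Lambda)$, so
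$$\sum_{x\in\Lambda,\ |x|>\ell r}\rho_{2r}(x)\le e^{-5\pi\ell^2/36}\rho_{3r}(\Lambda)\le3^\ell e^{-0.4\ell^2}\rho_r(\Lambda).$$

*Points with $\|x\|_\infty>Q_0$.* The contribution of $\rho_r$ is covered by the preceding bound. The contribution of $f$ is at most $Q^me^{-H/40}=e^{-\Omega(\ell^6)}$, while $\rho_r(\Lambda)\ge1$.

These three estimates prove (4.4). ∎

## 5. The tractable side

For completeness we verify the two algorithmic statements in our notation.

*Proof of Theorem 2(a), following [3].* Write $U=\Sigma^{1/2}g$ in (1.3), with $g$ a standard Gaussian vector. Up to a constant, the logarithm of the integrand is
$$-\tfrac12|g|^2+\sum_i\ln\vartheta_s\big(y_i-(\Sigma^{1/2}g)_i\big).$$
The bound on the singular values gives $\chi\|\Sigma\|\le\tau$. By Lemma 3.1, the Hessian of this function lies between $-(1+3\tau)I$ and $-(1-\tau)I$. The integrand is therefore log-concave and well conditioned, so it can be integrated and sampled in polynomial time [14]. Conditional on $U$, the coordinates of $z$ in Lemma 1.1 are independent one-dimensional discrete Gaussians. ∎

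*Proof of Theorem 3(a), following [7, 21].* Put $s_i=s/|\tilde b_i|\ge s$. Klein's algorithm returns $x\in L+t$ with probability $\rho_s(x)/\prod_i\rho_{s_i}(\mathbb Z+c_i)$, where the shifts $c_i=c_i(x)$ are computed during the run. Accept $x$ with probability $\prod_i\vartheta_{s_i}(c_i)/\vartheta_{s_i}(0)$, which lies in $[e^{-5K},1]$ by (4.2). An accepted point has law $D_{L+t,s}$. The overall acceptance probability is $\rho_s(L+t)/\prod_i\rho_{s_i}(\mathbb Z)$, so repeated trials also estimate the mass. ∎

Our NP-hardness reduction uses a single sample. A standard argument shows that no such reduction is likely to exist at or above the smoothing parameter, whatever the basis.

**Proposition 5.1.** *Suppose a randomized polynomial time algorithm decides SAT with error at most $1/3$ from one sample of $D_{L+t,s}$, on an instance of its choice that always satisfies $s\ge\eta(L)$. Then the polynomial hierarchy collapses.*

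*Proof.* Give $x\in L+t$ the weight $\rho_s(x)\det L/s^n$. This is within a factor $1\pm0.01$ of its probability. The points with $|x|>(n+2)s$ have total weight at most
$$e^{-3\pi(n+2)^2/4}\rho_{2s}(L+t)\det L/s^n\le1.01\cdot2^ne^{-3\pi(n+2)^2/4}<10^{-3}.$$
Discard them, so that every remaining point has polynomial description length.

Sum the weights of the points that lead to rejection, and average over the algorithm's coins. The result is at least $0.65$ for unsatisfiable formulas and at most $0.34$ for satisfiable ones. After rounding the weights, it is a #P function divided by a power of two. The lower bound protocol of Goldwasser and Sipser [11] then gives coNP $\subseteq$ AM, and the hierarchy collapses by [6]. ∎
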